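\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Matchings of every size in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a $k$-uniform hypergraph on $n$ vertices, with $n$ large, and let $1\le d\le k-2$ and $s\le n/k$. We prove that if every $d$-set lies in more than $\binom{n-d}{k-d}-\binom{n-d-s+1}{k-d}$ edges, then $H$ has a matching of size $s$ unless it is contained in an explicit construction defined by a finite abelian group. This gives the exact minimum $d$-degree threshold for matchings of every size, as a maximum over these constructions. It also settles a conjecture of Han on near perfect matchings. The conjecture holds in an exact form for $n\equiv0,1\pmod k$, and has counterexamples for every other residue.
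\end{abstract}

\section{Introduction and Notation}

A \emph{$k$-graph} $H$ is a family of $k$-subsets (edges) of a vertex set $V$, and we put $n=|V|$. The degree of a set of vertices is the number of edges containing it, and $\delta_d(H)$ is the least degree of a $d$-set. The \emph{link} of a vertex $v$ is $\{e\setminus\{v\}:v\in e\in H\}$. A \emph{matching} is a family of disjoint edges, and $\nu(H)$ is the largest size of one. For a function $\phi$ on $V$ and $X\subset V$ we write $\phi(X)=\sum_{v\in X}\phi(v)$.

For a subset $A$ of an abelian group, $jA$ is the set of sums of $j$ elements of $A$, repetitions allowed, and $0A=\{0\}$. For a probability distribution $\mu$ on the group, $\mu^{*j}$ is the distribution of the sum of $j$ independent samples.

\begin{definition}
For $1\le d<k$ and $1\le s\le n/k$, let $m_d^s(k,n)$ be the least $m$ for which $\delta_d(H)\ge m$ implies $\nu(H)\ge s$ for all $k$-graphs $H$ on $n$ vertices.
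\end{definition}

Throughout the paper
\[
r=k-d,\qquad \ell=n-ks,\qquad \sigma=1-\Big(1-\frac1k\Big)^r,\qquad
\Sigma(n,s)=\binom{n-d}{r}-\binom{n-d-s+1}{r}.
\]
Thus a matching of size $s$ misses $\ell$ vertices. It is \emph{perfect} if $\ell=0$ and \emph{near perfect} if $0<\ell<k$. The $k$-sets meeting a fixed set of $s-1$ vertices form the \emph{space barrier}, which shows that $m_d^s(k,n)\ge\Sigma(n,s)+1$.

For $d=k-1$ and large $n$ the threshold is known for all $s$, by work of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} and Han \cite{Han1}. We therefore assume that $r\ge2$. For perfect matchings, H\`an, Person and Schacht \cite{HPS} conjectured the asymptotic value. The exact value was found for $(k,d)=(3,1)$ in \cite{Khan3,KOT}, for $(k,d)=(4,1)$ by Khan \cite{Khan4}, and for $d\ge k/2$ by Treglown and Zhao \cite{TZ}. After the recent proof of Feige's conjecture \cite{Fu}, Han, Lu, Wang and Yuan \cite{HLWY} obtained it for all $k$ and $d$.

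For other sizes, Bollob\'as, Daykin and Erd\H os \cite{BDE} treated $d=1$ and small $s$, and a sharp Ore-type vertex degree theorem for all $s$ appears in \cite{GKLY}. Chang, Ge, Han and Wang \cite{CGHW} proved that the space barrier is extremal when $d\ge k/2$ and $\ell\ge k$, and in many cases with $\ell<k$. Frankl, Lu, Ma and Wu \cite{FLMW} settled all $s$ for $(k,d)=(5,1),(6,2)$. The space barrier is not always extremal for near perfect matchings, as Han \cite{Han2} showed with the following construction.

\begin{construction}[cyclic barrier]
Choose $\phi:V\to\{0,1\}\subset\Z_{\ell+2}$ and $b\in\Z_{\ell+2}$ with $\phi(V)-sb=\ell+1$. The edges are the $k$-sets $e$ with $\phi(e)=b$.
\end{construction}

The $\ell$ vertices missed by a matching of size $s$ would have sum $\ell+1$, which is impossible. Let $\Delta_0(n,s)$ be the largest minimum $d$-degree of a cyclic barrier.

\begin{conjecture}[\cite{Han2}]\label{conj}
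If $s=\lfloor n/k\rfloor$, then $m_d^s(k,n)=\max\{\Sigma(n,s),\Delta_0(n,s)\}+o(n^r)$.
\end{conjecture}

Han proved this for $d=k-2$, and reduced the cases $\ell=1$ and $d\le0.59k$ to the threshold for almost perfect matchings. In general a larger family of constructions is needed.

\begin{construction}[group barrier]
Choose an abelian group $G$ of order less than $k$, a labelling $\phi:V\to G$, an element $b\in G$, a set $W$ of at most $k^{3k}$ vertices, and a set $\cP$ of pairs $(S,g)$ with $\emptyset\ne S\subset W$ and $g\in G\setminus\{0\}$. We require that
\begin{equation}\label{barrier}
\phi(V)-sb\ne\phi(U)+g_1+\dots+g_j
\end{equation}
whenever $j\ge0$, $(S_i,g_i)\in\cP$, $U$ is an $\ell$-set, and $U,S_1,\dots,S_j$ are pairwise disjoint. The edges are the $k$-sets $e$ with $\phi(e)=b$ or $(e\cap W,\phi(e)-b)\in\cP$.
\end{construction}

Summing labels over a matching of size $s$ and the set $U$ that it misses would contradict \eqref{barrier}, so there is no such matching. Our main result is that above the space barrier there is no other obstruction.

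\begin{theorem}\label{main}
For every $k\ge3$ there is an $n_0$ such that the following holds for $n\ge n_0$, $1\le d\le k-2$ and $1\le s\le n/k$. A $k$-graph $H$ on $n$ vertices with
\begin{equation}\label{deg}
\delta_d(H)>\Sigma(n,s)
\end{equation}
has a matching of size $s$ if and only if it is not a subgraph of a group barrier.
\end{theorem}

Let $\Delta(n,s)$ be the largest minimum $d$-degree of a group barrier, or $0$ if there is none. Call a distribution $\mu$ on a finite abelian group $G$ \emph{admissible} if its support $A$ satisfies $\ell A\ne G$, and put
\[
\rho(\mu)=\min_{g\in G}\mu^{*r}(g),\qquad \gamma(r,\ell)=\max\{\rho(\mu):(G,\mu)\text{ admissible}\}.
\]
The maximum exists, since $\rho(\mu)\le1/|G|$ and the admissible distributions on each $G$ form a compact set.

\begin{theorem}\label{threshold}
For $1\le d\le k-2$, $n\ge n_0(k)$ and $1\le s\le n/k$,
\[
m_d^s(k,n)=1+\max\{\Sigma(n,s),\Delta(n,s)\}.
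\]
Moreover:
\begin{enumerate}
\item[(a)] if $\gamma(r,\ell)<\sigma$, then $m_d^s(k,n)=\Sigma(n,s)+1$;
\item[(b)] if $\gamma(r,\ell)\ge\sigma$, then $m_d^s(k,n)=\gamma(r,\ell)\binom nr+O(n^{r-1})$;
\item[(c)] if $\ell\le1$ or $r\ge(\ell+2)^2/2$, then $m_d^s(k,n)=1+\max\{\Sigma(n,s),\Delta_0(n,s)\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{space}
In the same range, $m_d^s(k,n)=\Sigma(n,s)+1$ whenever
\[
\ell\ge r\qquad\text{or}\qquad r(\ell+1)\ge k-1\qquad\text{or}\qquad \ell\ge60k^{1/3}.
\]
The order $k^{1/3}$ is best possible: if $\ell\le k^{1/3}-2$, then the equality fails for some $d\le k-2$.
\end{corollary}

The main theorem of \cite{Khan4} is the case $(k,d,\ell)=(4,1,0)$ of Corollary \ref{space}. The perfect matching theorem of \cite{HLWY} is the case $\ell=0$ of Theorem \ref{threshold}(c). Neither is used in the proofs.

\begin{corollary}\label{han}
Conjecture \ref{conj} holds for $\ell\le1$. For every $\ell\ge2$ it fails when $d=k-\ell-1$ and $k$ is large. For example, if $k\ge23$ and $n\equiv2\pmod k$, then
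\[
m_{k-3}^{\lfloor n/k\rfloor}(k,n)=\frac{27-15\sqrt3}{8}\binom n3+O(n^2).
\]
This constant is $0.1274\ldots$, while the conjectured one is $1/8$.
\end{corollary}

As already happens for $\ell=0$ in \cite{TZ}, the exact threshold involves a maximum over the part sizes of a construction. When $r\ge4$ and $\ell<r<(\ell+2)^2/2$ we have no general closed formula for $\gamma(r,\ell)$. It is then given by an optimization over the finitely many groups of order at most $2^r$. We do not estimate $n_0$.

\subsection{Outline of the proof}

Fix $k$ and $d$. A \emph{bad sequence} is a sequence of $k$-graphs $H$ with $n\to\infty$, together with integers $1\le s\le n/k$, such that \eqref{deg} holds and $\nu(H)<s$. Asymptotic notation refers to such a sequence, and is uniform over the vertices or sets under discussion. We pass to subsequences freely. Theorem \ref{main} is immediate from the following statement.

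\begin{proposition}\label{prop}
Every bad sequence has a subsequence on which $\ell$ is constant and $H$ is contained in a group barrier with a fixed group $G$. Furthermore, the frequencies of the labels converge to a distribution $\mu$ whose support $A$ satisfies $0\in A$ and $dA=G$.
\end{proposition}

We may assume that $s/n\to x$. Then $x\le1/k$, and $x>0$ by Lemma \ref{small} below. Note that
\begin{equation}\label{dens}
\delta_d(H)\ge\big(1-(1-x)^r-o(1)\big)\binom nr.
\end{equation}

\begin{definition}[Extremal Case]
A bad sequence is \emph{extremal} if there are sets $B\subset V$ of size $(1-x)n+o(n)$ that span $o(n^k)$ edges.
\end{definition}

Section \ref{tools} collects the tools. In Section \ref{aux} we study $\gamma(r,\ell)$, and deduce Theorem \ref{threshold} and its corollaries from Proposition \ref{prop}. In Section \ref{nonext} we prove the proposition for sequences with no extremal subsequence. In Section \ref{ext} we show that no bad sequence is extremal.

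Several ideas come from earlier work. The passage from fractional covers to tail inequalities is due to Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFH}, and Cao, Liu and Zhang \cite{CLZ} used approximate covers to obtain stability. Robust edge lattices were introduced by Keevash and Mycroft \cite{KM}. We combine them with the absorbing method of \cite{RRS} in the manner of Han \cite{HanD,Han2}. Lattice criteria for perfect matchings, the closest predecessors of Theorem \ref{main}, are given in \cite{KKM,HanD} for $d=k-1$, and in \cite{HT,GH} for other $d$ when the degree is bounded away from that of the space barrier.

\section{Main tools}\label{tools}

Since $r\ge2$, we have $(1-1/k)^{-r}>1+r/(k-1)$. Together with $(r-1)(d-1)\ge0$ and Bernoulli's inequality this gives
\begin{equation}\label{sigma}
\frac rk>\sigma>\frac r{k+r-1}\ge\frac1{d+1}>\frac1k.
\end{equation}

\begin{fact}\label{grow}
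If $0\in A$, the set $A$ generates the finite abelian group $G$, and $jA\ne G$, then $|jA|\ge j+1$.
\end{fact}

\noindent Indeed, the sets $iA$ are nested, and $iA=(i+1)A$ forces $iA=G$.

\medskip
The following inequality is due to Fu, Han, Wang, Yan, Zhang and Zhou \cite{Fu}, and its equality case to Cao, Liu and Zhang \cite{CLZ}. Both are also contained in the main tail theorem of \cite{CSW}.

\begin{lemma}\label{tail}
Let $r\ge2$ and $0<x\le1/(r+1)$. If $Y_1,\dots,Y_r$ are independent copies of a random variable $Y\ge0$ with $\E Y\le x$, then $\Prob(Y_1+\dots+Y_r\ge1)\le1-(1-x)^r$. Equality holds only if $\Prob(Y=1)=x$ and $\Prob(Y=0)=1-x$.
\end{lemma}

A \emph{fractional matching} is a function $f:H\to[0,1]$ with $\sum_{e\ni v}f(e)\le1$ for all $v$. We use the Frankl--R\"odl--Pippenger theorem in the form given by Kahn \cite{Kahn}.

\begin{lemma}\label{nibble}
For all $k$ and $\eps>0$ there is a $\beta>0$ such that, if $f$ is a fractional matching of a $k$-graph $H$ with $\sum_{e\ni u,v}f(e)\le\beta$ for all $u\ne v$, then $\nu(H)\ge(1-\eps)\sum_ef(e)$.
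\end{lemma}

We also use two classical results. By Kneser's theorem \cite{Kn}, if $\ell\ge1$ and $\ell A$ is invariant under no nonzero translation, then $|\ell A|\ge\ell(|A|-1)+1$. By Bollob\'as's inequality \cite{Bol}, a system of pairs $(e_i,Y_i)$ with $|e_i|\le k$, $|Y_i|\le q$, and $e_i\cap Y_j=\emptyset$ exactly when $i=j$, has at most $\binom{k+q}k$ members.

Deleting a vertex lowers $d$-degrees by at most $\binom{n-d-1}{r-1}$. Hence
\begin{equation}\label{delete}
\delta_d(H)>\Sigma(n,s)\quad\Longrightarrow\quad\delta_d(H-v)>\Sigma(n-1,s-1).
\end{equation}
Small matchings can now be found by the usual induction (compare \cite{BDE}).

\begin{lemma}\label{small}
There is a $c=c(k)>0$ such that \eqref{deg} implies $\nu(H)\ge s$ whenever $1\le s\le cn$.
\end{lemma}

\begin{proof}
The case $s=1$ is trivial. Let $s\ge2$ and suppose that $\nu(H)<s$. By \eqref{delete} and induction, for each $v$ there is a matching of size $s-1$ avoiding $v$, and it meets every edge. So every vertex has degree at most $ksn^{k-2}$, and therefore $|H|\le(ks)^2n^{k-2}$. On the other hand $\Sigma(n,s)\ge(s-1)\binom{n-d-s+1}{r-1}$. For small $c$ this gives $|H|\ge c'sn^{k-1}$, with $c'>0$ depending only on $k$. This is a contradiction if $c<c'/k^2$.
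\end{proof}

Finally, let $\Gamma$ be a sequence of graphs on $n$ vertices. Call a set of vertices \emph{closed} if any two of its vertices are joined in $\Gamma$ by $\Omega(n^{h-1})$ paths of length $h$, for some $h\le6$.

\begin{lemma}\label{closed}
Suppose that $\Gamma[R]$ has independence number at most a constant $c$. Then, along a subsequence, all but $o(n)$ vertices of $R$ can be partitioned into at most $c$ closed sets of size $\Omega(n)$.
\end{lemma}

\begin{proof}
We use induction on $c$, and may assume that $|R|=\Omega(n)$. By Tur\'an's theorem $R$ spans $\Omega(n^2)$ edges. By Szemer\'edi's regularity lemma, for some fixed $0<\eps<1/4$ it contains an $\eps$-regular pair $(X,Y)$ of density at least $2\eps$ with parts of size $\Omega(n)$.

Let $U$ consist of the vertices of $X$ with at least $\eps|Y|$ neighbours in $Y$, so that $|U|\ge(1-\eps)|X|$. For $u,v\in U$, all but at most $2\eps|X|$ vertices of $X$ have at least $\eps^2|Y|$ neighbours in each of $N(u)\cap Y$ and $N(v)\cap Y$. Hence $u$ and $v$ are joined by $\Omega(n^3)$ paths of length $4$.

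Add to $U$ all vertices of $R$ with at least $|U|/(2c)$ neighbours in $U$. The resulting set $U^+$ is closed. Every independent set in $R\setminus U^+$ can be extended by a vertex of $U$, so it has size at most $c-1$. Apply the induction hypothesis to $R\setminus U^+$.
\end{proof}

\section{Auxiliary results}\label{aux}

Translating $\mu$ affects neither admissibility nor $\rho(\mu)$, so we assume that $0\in A$. If $\rho(\mu)>0$, then $rA=G$. In that case $\ell<r$, and $|G|\ge\ell+2$ by Fact \ref{grow}. Thus
\begin{equation}\label{easy}
\gamma(r,\ell)\le\frac1{\ell+2},\qquad\text{and}\qquad\gamma(r,\ell)=0\ \text{ if }\ell\ge r.
\end{equation}
Call $\mu$ \emph{optimal} if it attains $\gamma(r,\ell)$, and \emph{cyclic} if $(G,A)$ is isomorphic to $(\Z_{\ell+2},\{0,1\})$. The cyclic distribution with equal weights shows that $\gamma(r,\ell)\ge2^{-r}$ for $\ell<r$. Put $q=\ell+2$. If $r\ge q^2/2$, then Fourier inversion for the same distribution, with $\cos t\le e^{-t^2/2}$ on $[0,\pi/2]$, gives
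\begin{equation}\label{mix}
\gamma(r,\ell)\ge\frac1q\Big(1-\sum_{i=1}^{q-1}\Big|\cos\frac{\pi i}q\Big|^r\Big)\ge\frac1q\Big(1-2\sum_{i\ge1}e^{-\pi^2i^2/4}\Big)>\frac3{4q}.
\end{equation}

\begin{lemma}\label{cyclic}
Let $\ell<r$ and let $\mu$ be optimal. If $\mu$ is not cyclic, then $|A|\ge3$ and $|G|\ge\ell(|A|-1)+2$. If $\ell\le1$ or $r\ge(\ell+2)^2/2$, then $\mu$ is cyclic.
\end{lemma}

\begin{proof}
For $\ell=0$ we have $\gamma=1/2$, which forces $A=G=\Z_2$. Let $\ell\ge1$, and let $K$ be the group of translations fixing $\ell A$. The image of $\mu$ in $G/K$ is admissible and has value at least $|K|\rho(\mu)$. So $K$ is trivial, and Kneser's theorem gives $|G|\ge\ell(|A|-1)+2$.

Clearly $|A|\ge2$. Suppose that $|A|=2$. Then we may take $G=\Z_m$ and $A=\{0,1\}$, with $\ell+2\le m\le r+1$. We show that if $m>\ell+2$, then the same weights do strictly better on $\Z_{m-1}$.

Let $i_0$ be the smallest mode of the binomial distribution with parameters $r$ and $\mu(1)$. Write a given residue class modulo $m-1$ as $\{j+i(m-1):i\in\Z\}$, where $j\le i_0<j+m-1$. Compare it term by term with the classes $\{j+im\}$ and $\{j-1+im\}$ modulo $m$. In both comparisons each term stays fixed or moves away from $i_0$, so its probability does not increase. In the first, the term $i=1$ strictly decreases if $j+m-1\le r$. In the second, the term $i=0$ strictly decreases if $j\ge0$. One of these conditions holds because $m-1\le r$. So every class modulo $m-1$ has probability greater than $\rho(\mu)$. Optimality therefore forces $m=\ell+2$.

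Hence a noncyclic optimum has $|A|\ge3$ and $|G|\ge2\ell+2$. As $A\ne G$, some nontrivial Fourier coefficient of $\mu$ is nonzero. So $\mu^{*r}$ is not uniform, and $\gamma(r,\ell)<1/(2\ell+2)$. For $r\ge(\ell+2)^2/2$ this contradicts \eqref{mix}. For $\ell=1$ it contradicts $\gamma(r,1)\ge\gamma(2,1)\ge1/4$, where we use that convolution does not decrease the minimum of a distribution.
\end{proof}

\begin{lemma}\label{example}
For every $r\ge3$ we have $\gamma(r,r-1)>2^{-r}$. Moreover $\gamma(3,2)=(27-15\sqrt3)/8$.
\end{lemma}

\begin{proof}
On $\Z_{2r}$ let $\mu(0)=\mu(r)=u/2$ and $\mu(1)=1-u$. A sum of $r-1$ elements of $\{0,1,r\}$ is congruent to $-1$ modulo $r$ only if all of them equal $1$. So $2r-1\notin(r-1)A$, and $\mu$ is admissible.

For $0\le j\le r-1$, both $j$ and $j+r$ have $\mu^{*r}$-measure at least $\frac12\binom rj(1-u)^ju^{r-j}$. Put $y=1/(r-1)$ and $u=1/(1+r^{-y})$. The bounds for $j=0$ and $j=r-1$ are then equal, so $\rho(\mu)\ge u^r/2$ by log-concavity. For $r=3$ the value of $u$ is $u_0=(3-\sqrt3)/2$, and $u_0^3/2=(27-15\sqrt3)/8>1/8$. For $r\ge4$,
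\[
1/u\le1+4^{-y}=2^{1-y}\cosh(y\ln2)<2^{1-y+y^2/2}\le2^{1-1/r},
\]
so again $u^r/2>2^{-r}$.

Now let $\mu$ be optimal for $(r,\ell)=(3,2)$, and write $\mu_i=\mu(i)$. Since $\rho(\mu)>1/8$, we have $|G|\le7$. Also $\mu$ is not cyclic, as otherwise $\rho(\mu)\le\min\{\mu_0^3,\mu_1^3\}\le1/8$. By Lemma \ref{cyclic}, $|A|=3$ and $|G|\in\{6,7\}$. Up to translations and automorphisms there are three cases.

If $A=\{-1,0,1\}$ in either group, then $\mu^{*3}(\pm2)=3\mu_{\pm1}^2\mu_0$, and the smaller of these is at most $1/9$. If $A=\{1,2,4\}\subset\Z_7$, then $\mu^{*3}(1)\mu^{*3}(2)\mu^{*3}(4)=27(\mu_1\mu_2\mu_4)^3\le9^{-3}$. Both cases are impossible, so $A=\{0,1,3\}\subset\Z_6$. Write $\mu_0=u(1+\theta)/2$ and $\mu_3=u(1-\theta)/2$. Then
\[
P:=\mu^{*3}(0)=\tfrac12u^3(1+\theta^3),\qquad Q:=\min\{\mu^{*3}(2),\mu^{*3}(5)\}=\tfrac32u(1-u)^2(1-|\theta|).
\]
Let $a=(3u_0-1)/2$, so that $0<a<1/2$. We have $(1+\theta^3)^a(1-|\theta|)^{1-a}\le1$, and $u^{1+2a}(1-u)^{2-2a}$ is largest at $u_0$. Hence $P^aQ^{1-a}$ is largest at $(u,\theta)=(u_0,0)$, where $P=Q=u_0^3/2$. So $\rho(\mu)\le u_0^3/2$.
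\end{proof}

\begin{lemma}\label{cube}
If $m=\lfloor\ell/12\rfloor\ge4$, then $\gamma(r,\ell)\le32r/m^3$.
\end{lemma}

\begin{proof}
Let $\mu$ be admissible with $\rho=\rho(\mu)>0$, and put $\kappa=|G|/m$. By Fact \ref{grow}, $|mA|\ge m$. So for some $m\le j<2m$ the set $X=jA$ satisfies
\[
|X+A|\le\kappa^{1/m}|X|\le(1+4\kappa^{1/4}/m)|X|.
\]
Hence $|X\triangle(X+a)|\le8\kappa^{1/4}|X|/m$ for all $a\in A$.

Write $\widehat f(\chi)=\sum_gf(g)\chi(g)$. Since $6j\le\ell$, there is a point outside $6X$. Fourier inversion at this point and Parseval's identity give
\[
|X|^6\le\sum_{\chi\ne1}|\widehat{1_X}(\chi)|^6\le|G||X|\max_{\chi\ne1}|\widehat{1_X}(\chi)|^4.
\]
So some $\chi\ne1$ has $|\widehat{1_X}(\chi)|\ge\kappa^{-1/4}|X|$. From $|\chi(a)-1|\,|\widehat{1_X}(\chi)|\le|X\triangle(X+a)|$ we get $|\chi(a)-1|\le8\kappa^{1/2}/m$ for $a\in A$. As $1-\operatorname{Re}\chi(a)=|\chi(a)-1|^2/2$, it follows that $1-|\widehat\mu(\chi)|\le32|G|/m^3$. Finally,
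\[
|\widehat\mu(\chi)|^r=\Big|\sum_g(\mu^{*r}(g)-\rho)\chi(g)\Big|\le1-\rho|G|.
\]
Therefore $\rho|G|\le r(1-|\widehat\mu(\chi)|)\le32r|G|/m^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold} from Proposition \ref{prop}]
The first formula follows from Theorem \ref{main} and the constructions.

Consider a sequence as in Proposition \ref{prop}, and put $z=\phi(V)-sb$. By \eqref{barrier} we have $z\notin\ell A$, so $\mu$ is admissible and $\ell<d$. Ignore the $O(1)$ vertices whose label occurs fewer than $k$ times, and let $\mu_n$ be the distribution of the labels of the others. Then $\mu_n\to\mu$, and $\mu_n$ is also admissible by \eqref{barrier}. Since $dA=G$, for every $g$ there is a $d$-set outside $W$ with sum $b-g$. Its degree is at most $\mu_n^{*r}(g)\binom nr+O(n^{r-1})$. Thus
\begin{equation}\label{upper}
\delta_d(H)\le\rho(\mu_n)\binom nr+O(n^{r-1})\le\gamma(r,\ell)\binom nr+O(n^{r-1}).
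\end{equation}
For constant $\ell$ we also have $\Sigma(n,s)=\sigma\binom nr+O(n^{r-1})$. So no bad sequence has $\gamma(r,\ell)<\sigma$ throughout, which proves (a).

In (b) we have $\ell<r$, so we may fix $\ell$. A failure of the upper bound would give a bad sequence contradicting \eqref{upper}. For the lower bound take an optimal $\mu$. Its group has order at most $1/\sigma<k$. Use only labels in $A$, giving the label $a$ to $\mu(a)n+O(1)$ vertices. Since $rA=G$, we can relabel $r$ vertices within $A$ so that $\phi(V)\notin\ell A$. With $b=0$ and $W=\emptyset$ we obtain a group barrier of minimum $d$-degree at least $\gamma(r,\ell)\binom nr-O(n^{r-1})$.

Suppose that (c) fails for infinitely many $n$. Then there is a bad sequence with $\delta_d(H)=m_d^s(k,n)-1>\Delta_0(n,s)$. Apply Proposition \ref{prop}. By (a), (b) and \eqref{upper}, $\mu$ is optimal and $\ell<r$. By Lemma \ref{cyclic} we may take $G=\Z_{\ell+2}$ and $A=\{0,1\}$. Then $z=\ell+1$ is the only element outside $\ell A$.

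If $(S,g)\in\cP$, then $z-g=\phi(U)$ for some $\ell$-set $U$ outside $W$, contrary to \eqref{barrier}. If a vertex had a label in $\{2,\dots,\ell+1\}$, we could complete it to an $\ell$-set of sum $z$, again contrary to \eqref{barrier}. So $H$ lies in a cyclic barrier, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{space}]
We check that $\gamma(r,\ell)<\sigma$, using \eqref{sigma} and \eqref{easy}. This is clear if $\ell\ge r$. If $r(\ell+1)\ge k-1$, then $1/(\ell+2)\le r/(k+r-1)<\sigma$. If $\ell\ge60k^{1/3}$, then $\lfloor\ell/12\rfloor\ge4k^{1/3}$, and Lemma \ref{cube} gives $\gamma(r,\ell)\le r/(2k)<\sigma$.

Conversely, let $q=\ell+2\le k^{1/3}$ and choose $r=\lceil q^2/2\rceil\le3q^2/4$. Then $\sigma<r/k\le3/(4q)<\gamma(r,\ell)$ by \eqref{mix}, and Theorem \ref{threshold}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{han}]
For $\ell\le1$ use Theorem \ref{threshold}(c). Let $r=\ell+1\ge3$ and $d\ge r$. Consider a cyclic barrier in which a proportion $p$ of the labels equal $1$. If both labels occur at least $d$ times, then $d$-sets take all sums, so the minimum $d$-degree is at most $(\min\{p,1-p\}^r+o(1))\binom nr$.

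Otherwise all but $O(1)$ vertices have the same label $a$. The minimum $d$-degree is then $o(n^r)$ unless $ka=b$. If $ka=b$, the other label must occur, since otherwise $\phi(V)-sb=\ell a$. A $d$-set with exactly one vertex of that label has degree $o(n^r)$.

Thus $\Delta_0(n,s)\le(2^{-r}+o(1))\binom nr$. For large $k$ we have $\sigma<2^{-r}$, and for $r=3$ this holds when $k\ge23$. Now apply Lemma \ref{example} and Theorem \ref{threshold}(b).
\end{proof}

\section{The Non Extremal Case}\label{nonext}

In this section we consider a bad sequence with $s/n\to x\in(0,1/k]$ and no extremal subsequence. Then there is an $\alpha>0$ such that, for large $n$,
\begin{equation}\label{ne}
\text{every set of at least $(1-x-\alpha)n$ vertices spans at least $\alpha n^k$ edges.}
\end{equation}

\subsection{Almost perfect matchings}

There is an $\eta\in(0,\alpha/2)$ such that every random variable $Y\ge0$ with $\E Y\le x$ satisfies
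\begin{equation}\label{stab}
\Prob(Y_1+\dots+Y_r\ge1)\ge1-(1-x)^r-r\eta\quad\Longrightarrow\quad\Prob\Big(Y<\frac1{2k}\Big)>1-x-\frac\alpha2.
\end{equation}
Otherwise take counterexamples with $\eta\to0$, truncate them at $1$, and pass to a weak limit. By the portmanteau theorem, the limit attains equality in Lemma \ref{tail} and gives $[0,1/(2k))$ measure at most $1-x-\alpha/2$. This contradicts the equality case. Fix such an $\eta$.

\begin{lemma}\label{weights}
On no subsequence are there sets $V'\subset V$ with $|V'|\ge(1-\eta)n$ and weights $w:V'\to\mathbb R$ with both of the following properties.
\begin{enumerate}
\item[(i)] For each $\eps>0$, only $o(n^k)$ edges of $H[V']$ have $w(e)<1-\eps$.
\item[(ii)] The weight of a uniformly random vertex of $V'$ converges in distribution to a variable $Y$ with $\E Y\le x$ whose support has minimum $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
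Suppose that they exist, and fix $\eps>0$. By (ii), $\Omega(n)$ vertices have weight less than $\eps$. By (i), some $d$-set $D$ of such vertices lies in only $o(n^r)$ edges of $H[V']$ of weight less than $1-\eps$. At most $r\eta\binom nr$ of the $r$-sets meet $V\setminus V'$. Applying \eqref{dens} to $D$ and letting $n\to\infty$, we get
\[
\Prob\big(Y_1+\dots+Y_r\ge1-(d+1)\eps\big)\ge1-(1-x)^r-r\eta.
\]
Let $\eps\to0$ and apply \eqref{stab}. For large $n$, at least $(1-x-\alpha)n$ vertices have weight less than $1/(2k)$. By (i) they span $o(n^k)$ edges, contrary to \eqref{ne}.
\end{proof}

\begin{lemma}\label{almost}
We have $x=1/k$. If $|V'|\ge(1-\eta)n$ and $H'$ is obtained from $H[V']$ by deleting $o(n^k)$ edges, then $H'$ has a matching covering all but $o(n)$ vertices of $V'$.
\end{lemma}

\begin{proof}
If either statement fails, then along a subsequence some such $H'$ has $\nu(H')/|V'|\to y$ with $y\le x$ and $y<1/k$. (If $x<1/k$, take $H'=H$.)

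Maximize $\sum_ef(e)$ over the fractional matchings of $H'$ with $f(e)\le n^{3/2-k}$ for all $e$. Each pair of vertices carries weight at most $n^{-1/2}$, so by Lemma \ref{nibble} the optimum is at most $\nu(H')+o(n)$. Linear programming duality gives $w:V'\to[0,1]$ with
\[
w(V')+n^{3/2-k}\sum_{e\in H'}\max\{0,1-w(e)\}\le(y+o(1))|V'|.
\]
In particular $w$ satisfies (i) of Lemma \ref{weights}. Along a subsequence its distribution converges to that of a variable $X$ with $\E X\le y$.

Let $a$ be the minimum of the support of $X$, so that $0\le a\le y<1/k$, and put $w'=(w-a)/(1-ka)$. Since $1-w'(e)=(1-w(e))/(1-ka)$, the weights $w'$ satisfy (i). They also satisfy (ii), because $(y-a)/(1-ka)\le y\le x$. This contradicts Lemma \ref{weights}.
\end{proof}

From now on $\ell=o(n)$ and $\delta_d(H)\ge(\sigma-o(1))\binom nr$.

\subsection{The group}

By averaging and \eqref{sigma}, every link has at least $\frac1k\binom n{k-1}$ members. Join two vertices in a graph $\Gamma$ if their links share at least $\frac1{2k^2}\binom n{k-1}$ members. By inclusion--exclusion, $\Gamma$ has no independent set of size $2k$. Lemma \ref{closed} gives a partition $V_0,V_1,\dots,V_t$ of $V$, with $t$ constant and $|V_0|=o(n)$, such that for $i\ge1$ the set $V_i$ is closed and $|V_i|/n\to p_i>0$.

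For distinct $u,v\in V_i$ with $i\ge1$, there are $\Omega(n^{6k-1})$ sets $T$ of size $6k-1$ such that $T\cup\{u\}$ and $T\cup\{v\}$ both span perfect matchings. We say that these sets \emph{connect} $u$ and $v$. To build one, take the inner vertices of a $u$--$v$ path of length $h\le6$ in $\Gamma$, a member of the common link for each step of the path, and $6-h$ further edges of $H$, all disjoint.

The \emph{type} of $X\subset V\setminus V_0$ is $\mathbf i(X)=(|X\cap V_1|,\dots,|X\cap V_t|)$. We may assume that each type has either $\Omega(n^k)$ edges or $o(n^k)$ edges. Types of the first kind, and edges of these types, are called \emph{robust}. All but $o(n^k)$ edges are robust. Let $L\subset\Z^t$ be the lattice generated by the robust types.

The lattice $L$ has rank $t$. Otherwise some $y\in\mathbb R^t\setminus\{0\}$ is orthogonal to $L$, and we may choose its sign so that $\sum p_iy_i\le0$. Then $y$ has a negative coordinate, and we scale it so that $\min y_i=-1/k$. Give weight $y_i+1/k$ to the vertices of $V_i$. Every robust edge has weight $1$, so these weights on $V\setminus V_0$ contradict Lemma \ref{weights}.

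Let $\mathbf u_1,\dots,\mathbf u_t$ be the unit vectors. Label each $v\in V_i$, $i\ge1$, by $\phi(v)=\mathbf u_i-\mathbf u_1+L$. Let $A$ be the set of these labels, and let $G$ be the subgroup that they generate in the finite group $\Z^t/L$. Put $b=-k\mathbf u_1+L$. For $X\subset V\setminus V_0$ of size $km$,
\begin{equation}\label{type}
\phi(X)=mb\quad\Longleftrightarrow\quad\mathbf i(X)\in L.
\end{equation}
In particular robust edges have sum $b$, so $b\in G$. By the pigeonhole principle we can give each $v\in V_0$ a label in $G$ so that $\Omega(n^{k-1})$ edges $e$ with $e\cap V_0=\{v\}$ have sum $b$. The frequencies of the labels converge to a distribution $\mu$ with support $A\ni0$.

For $g\in dA$ there are $\Omega(n^d)$ sets of size $d$ with sum $g$, and one of them lies in only $o(n^r)$ edges that are not robust. Hence $\mu^{*r}(b-g)\ge\sigma$. It follows that $|dA|\le1/\sigma<d+1$. By Fact \ref{grow},
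\begin{equation}\label{dA}
dA=G\qquad\text{and}\qquad|G|\le d<k.
\end{equation}

\begin{lemma}[Absorbing Lemma]\label{absorb}
Let $Z\subset V$ be sets with $|Z|=o(n)$, $|V\setminus Z|=km$ and $\phi(V\setminus Z)=mb$. Then $H-Z$ has a perfect matching for large $n$.
\end{lemma}

\begin{proof}
Greedily cover $V_0\setminus Z$ by disjoint edges of sum $b$ that avoid $Z$, and add their vertices to $Z$. So we may assume that $V_0\subset Z$. By \eqref{type}, $\mathbf i(V\setminus Z)\in L$.

Let $q=6k^2$, and let $S=\{v_1,\dots,v_k\}\subset V\setminus Z$ be a set of robust type. An \emph{absorber} for $S$ is a $q$-set $Q$, disjoint from $Z\cup S$, such that $Q$ spans a perfect matching of robust edges and $Q\cup S$ spans a perfect matching. Choose an edge $\{u_1,\dots,u_k\}$ with $u_i$ in the part of $v_i$, and sets $T_i$ connecting $u_i$ and $v_i$, all disjoint from one another and from $S$. Their union $Q$ spans a perfect matching, and so does $Q\cup S$. There are $\Omega(n^q)$ such sets $Q$, and only $o(n^q)$ of them meet $Z$ or contain an edge that is not robust. So every $S$ has at least $\beta n^q$ absorbers, for a constant $\beta>0$.

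Select each $q$-set independently with probability $cn^{1-q}$, where $c=\min\{\beta,\eta\}/(16q)$. By the Chernoff and Markov inequalities, with positive probability we select at most $cn$ sets, at most $2qc^2n$ intersecting pairs, and at least $\beta cn/2$ absorbers for every $S$. Discard both members of each intersecting pair, and all sets that are not absorbers. We obtain a family $\mathcal Q$ of disjoint absorbers that covers at most $\eta n/3$ vertices and contains $\Omega(n)$ absorbers for every $S$.

Outside $Z$ and $\mathcal Q$, greedily choose a matching $M_1$ of robust edges that has $\Omega(n)$ edges of each robust type and covers at most $\eta n/3$ vertices. By Lemma \ref{almost}, a matching $M_2$ of robust edges covers the remaining vertices, except for a set $X$ of size $o(n)$.

We have $\mathbf i(X)\in L$. Using a fixed basis of $L$, expressed in terms of the robust types $\tau$, write $\mathbf i(X)=\sum_\tau c_\tau\tau$ with integers $c_\tau=o(n)$. For each negative $c_\tau$, remove $|c_\tau|$ edges of type $\tau$ from $M_1$ and add their vertices to $X$. Now $X$ splits into $o(n)$ sets of robust types. Absorb them into distinct members of $\mathcal Q$. Together with $M_1$, $M_2$ and the unused absorbers, this gives a perfect matching of $H-Z$.
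\end{proof}

\subsection{The barrier}

Put $z=\phi(V)-sb$. If $z\in\ell A$ for infinitely many $n$, choose $\ell$-sets $Z$ with $\phi(Z)=z$. This is possible because $\ell=o(n)$. Lemma \ref{absorb} then gives a matching of size $s$, a contradiction. So $z\notin\ell A$ for large $n$. By \eqref{dA} we have $\ell<d$, and we may assume that $\ell$ is constant.

Similarly, for all large $n$,
\begin{equation}\label{obstruct}
z\ne\phi(U)+\sum_{i=1}^j(\phi(e_i)-b)
\end{equation}
whenever $j<k$ and the $\ell$-set $U$ and the edges $e_1,\dots,e_j$ are pairwise disjoint. Otherwise we could apply Lemma \ref{absorb} to $Z=U\cup e_1\cup\dots\cup e_j$.

For $g\in G$ choose a minimal family $F_g$ of edges of sum $g$ with the following property: every set of at most $k^2$ vertices that misses some edge of sum $g$ also misses a member of $F_g$. By minimality, for each $e\in F_g$ there is a set of at most $k^2$ vertices that misses $e$ and meets all other members. Bollob\'as's inequality gives $|F_g|\le\binom{k^2+k}k$. Let $W$ be the union of the edges in all the $F_g$. Then $|W|\le k^2\binom{k^2+k}k\le k^{3k}$.

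We claim that \eqref{obstruct} holds for every list of edges $e_1,\dots,e_j$, of any length and with repetitions allowed, such that $U,e_1\cap W,\dots,e_j\cap W$ are pairwise disjoint. Any list of $|G|$ elements of $G$ has a nonempty sublist with sum zero, so we may assume that $j<|G|<k$. For $i=1,\dots,j$ in turn, the edge $e_i$ misses the set $W\cap(U\cup\bigcup_{h\ne i}e_h)$, which has size at most $k^2$. Replace $e_i$ by a member of $F_{\phi(e_i)}$ that also misses this set. At the end the edges lie inside $W$, have the same sums as before, and are disjoint from one another and from $U$. This proves the claim.

Let $K$ be the subgroup generated by the elements $\phi(e)-b$, where $e$ ranges over the edges disjoint from $W$. We may assume that $K$ does not depend on $n$. Every element of $K$ is a sum of such generators, and edges disjoint from $W$ may be added freely to a list. So the claim remains true modulo $K$.

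Replace $G,\phi,b,\mu,A$ by their images modulo $K$, and set
\[
\cP=\{(e\cap W,\phi(e)-b):e\in H,\ \phi(e)\ne b\}.
\]
Every set occurring in $\cP$ is nonempty, and \eqref{barrier} follows from the claim. The resulting group barrier contains $H$, and we still have $0\in A$ and $dA=G$. This proves Proposition \ref{prop} in the non extremal case.

\section{The Extremal Case}\label{ext}

Suppose that a bad sequence with $s/n\to x>0$ has sets $B$ of size $(1-x)n+o(n)$ that span $o(n^k)$ edges. Put $C=V\setminus B$. We find a matching of size $s$, which is a contradiction.

The number of $r$-sets meeting $C$ is $(1-(1-x)^r+o(1))\binom nr$. Let $D$ be a $d$-subset of $B$. By \eqref{dens}, the number of non-edges that contain $D$ and meet $C$ is at most the degree of $D$ in $H[B]$ plus $o(n^r)$. Sum over $D$ and recall that $d\le k-2$. We find that
\begin{equation}\label{full}
\text{all but $o(n^k)$ of the $k$-sets with one or two vertices in $C$ are edges.}
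\end{equation}
So, apart from $o(n)$ \emph{exceptional} vertices, every vertex lies in only $o(n^{k-1})$ non-edges with exactly one vertex in $C$.

Let $v$ be any vertex. The number of $r$-sets with at least two vertices in $C$ is
\[
\big(1-(1-x)^r-rx(1-x)^{r-1}+o(1)\big)\binom nr.
\]
Apply \eqref{dens} to the sets formed by $v$ and $d-1$ other vertices of $B$. It follows that, for a constant $c>0$, at least $2cn^{k-1}$ members of the link of $v$ have at most one vertex in $C$.

Define a new partition $V=B^*\cup C^*$ as follows. An exceptional vertex goes to $C^*$ if at least $cn^{k-1}$ members of its link lie inside $B$, and to $B^*$ otherwise. All other vertices keep their side. Call a $k$-set \emph{good} if it has exactly one vertex in $C^*$. Only $o(n)$ vertices have moved. Hence every exceptional vertex lies in $\Omega(n^{k-1})$ good edges, every other vertex lies in $o(n^{k-1})$ good non-edges, and \eqref{full} holds for $C^*$.

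Next we correct the size of $C^*$. Let $j=s-|C^*|$, so that $|j|=o(n)$. If $j>0$, then \eqref{delete} gives $\delta_d(H[B^*])>\Sigma(|B^*|,j)$, and by Lemma \ref{small} there is a matching $M_0$ of size $j$ inside $B^*$. If $j\le0$, use \eqref{full} to choose greedily a matching $M_0$ of $|j|$ edges, each with exactly two vertices in $C^*$. In both cases $M_0$ leaves exactly $s-|j|$ vertices of $C^*$. Since $n\ge ks$, it leaves at least $(k-1)(s-|j|)$ vertices of $B^*$.

Greedily extend $M_0$ by $o(n)$ good edges so that it covers all exceptional vertices, and put $m=s-|M_0|=\Omega(n)$. The uncovered part $X_1$ of $C^*$ has size $m$, and the uncovered part of $B^*$ contains disjoint $m$-sets $X_2,\dots,X_k$. Let $M$ be a largest matching whose edges have one vertex in each $X_i$. Every vertex of these sets lies in only $o(n^{k-1})$ non-edges of this form, so $|M|=\Omega(n)$.

Suppose that $|M|<m$, and let $e_0$ consist of one uncovered vertex from each $X_i$. Choose distinct edges $e_1,\dots,e_{k-1}\in M$ uniformly at random. For $0\le h<k$, let $f_h$ be the $k$-set whose vertex in $X_i$ is taken from $e_{i+h}$, with indices modulo $k$. The sets $f_h$ partition $e_0\cup\dots\cup e_{k-1}$. Each $f_h$ contains a prescribed vertex of $e_0$ and determines $(e_1,\dots,e_{k-1})$, so it is a non-edge with probability $o(1)$. Thus for some choice all the $f_h$ are edges. Exchanging $e_1,\dots,e_{k-1}$ for them enlarges $M$, which is impossible.

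Hence $|M|=m$, and $M_0\cup M$ is a matching of size $s$. So no bad sequence is extremal. This completes the proof of Proposition \ref{prop}, and with it the proofs of Theorems \ref{main} and \ref{threshold}. \qed

\begin{thebibliography}{99}\small
\bibitem{AFH} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.
\bibitem{Bol} B. Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.
\bibitem{BDE} B. Bollob\'as, D. E. Daykin and P. Erd\H os, Sets of independent edges of a hypergraph, \emph{Quart. J. Math.} 27 (1976), 25--32.
\bibitem{CLZ} M. Cao, H. Liu and H. Zhang, A near-optimal linear range for the Erd\H os matching conjecture, arXiv:2608.19118.
\bibitem{CGHW} Y. Chang, H. Ge, J. Han and G. Wang, Matching of given sizes in hypergraphs, arXiv:2106.16068.
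\bibitem{CSW} C. Chi, S. Sun and Y. Wang, A proof of the Erd\H os matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.
\bibitem{FLMW} P. Frankl, H. Lu, J. Ma and Y. Wu, Towards the Erd\H os matching conjecture for 4-uniform hypergraphs: stability and applications, arXiv:2602.19230.
\bibitem{Fu} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.
\bibitem{GH} L. Gan and J. Han, On the Keevash--Knox--Mycroft conjecture, arXiv preprint, 2022.
\bibitem{GKLY} M. Guo, T. Kan, H. Lu and F. Yuan, Ore-degree conditions for hypergraph matchings, arXiv:2610.41787.
\bibitem{HPS} H. H\`an, Y. Person and M. Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex degree, \emph{SIAM J. Discrete Math.} 23 (2009), 732--748.
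\bibitem{Han1} J. Han, Near perfect matchings in $k$-uniform hypergraphs, \emph{Combin. Probab. Comput.} 24 (2015), 723--732.
\bibitem{Han2} J. Han, Near perfect matchings in $k$-uniform hypergraphs II, arXiv:1507.02362.
\bibitem{HanD} J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, arXiv:1409.5931.
\bibitem{HLWY} J. Han, H. Lu, B. Wang and F. Yuan, preprint on exact minimum degree thresholds for perfect matchings, 2026, as reported in \cite{GKLY} and in arXiv:2609.37290.
\bibitem{HT} J. Han and A. Treglown, The complexity of perfect matchings and packings in dense hypergraphs, arXiv:1609.06147.
\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8 (1996), 149--157.
\bibitem{KKM} P. Keevash, F. Knox and R. Mycroft, Polynomial-time perfect matchings in dense hypergraphs, arXiv:1307.2608.
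\bibitem{KM} P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, arXiv:1108.1757.
\bibitem{Khan3} I. Khan, Perfect matching in 3-uniform hypergraphs with large vertex degree, arXiv:1101.5830.
\bibitem{Khan4} I. Khan, Perfect matchings in 4-uniform hypergraphs, arXiv:1101.5675.
\bibitem{Kn} M. Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, \emph{Math. Z.} 58 (1953), 459--484.
\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown, Matchings in 3-uniform hypergraphs, arXiv:1009.1298.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.
\bibitem{TZ} A. Treglown and Y. Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs, I and II, arXiv:1210.7356 and arXiv:1210.7359.
\end{thebibliography}

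\end{document}
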